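\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{multicol}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\parskip=\medskipamount

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\conj}[1]{\quad\textnormal{ #1 }\quad}
\newcommand{\vnp}[1]{\lvert #1 \rvert}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ott}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bA}{\bar{\Lambda}}
\newcommand{\Alg}{\mathbf{f}}
\newcommand{\NAlg}{\mathbf{n}}
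\newcommand{\hU}{\widehat{U}}
\DeclareMathOperator{\Se}{Se}

\begin{document}

\title[Naive algebras of annuli]{The naive algebras of annuli are simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper and Samuelson used quiver representations to prove their naive gluing
conjecture for annuli in which each boundary circle carries two or more marked
intervals. We give a short elementary proof of their theorem by showing that
the naive algebra is a simple ring.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{introsec}

Ringel \cite{Ringel} and Green \cite{Green} found the positive halves of
quantum groups inside the Hall algebras of quivers. To\"en \cite{Toen}
extended the Hall product to derived categories, which allowed Cooper and
Samuelson \cite{CS1} to attach a Hall algebra to the Fukaya category
\cite{HKK} of a marked surface $\Sigma$. A system of arcs $A$ which cuts
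$\Sigma$ into disks generates a subalgebra $\Alg(\Sigma,A)$ of this Hall
algebra. Two kinds of relations are easy to see: those which hold inside one
disk, and the commutativity of arcs with no marked interval in common. They
define the naive algebra $\NAlg(\Sigma,A)$. The Naive Conjecture
\cite[Conj. 5.34]{CS1} predicts that, given enough marked intervals, there
are no further relations, so that the natural surjection
$$\ga_A : \NAlg(\Sigma,A) \twoheadrightarrow \Alg(\Sigma,A)$$
is an isomorphism.

The main theorem of \cite{CS2} confirms this prediction for the annulus
$K_{m,n}$ with its standard grading and standard arc system $\bA$, for all
$m,n\geq 2$. We reprove it here as Thm. \ref{mainthm}. The idea is that
$\ga_{\bA}$ has no kernel because its source has no ideals to serve as one.
There are two steps. In \S\ref{bosonsec} we show that a non-zero algebra is
simple whenever it has generators $x_{i,k}$, with $k\in\ZZ$, which satisfy
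quantum Serre relations for equal values of $k$ and $q$-boson relations for
different values of $k$. As in the Weyl algebra, commutators with generators
act as derivatives, and they reduce an element of an ideal to a scalar. In
\S\ref{annulisec} we find such generators in the naive algebra. They are the
suspensions of $m+n$ arcs of $\bA$ which form a cycle through all of the
marked intervals, see Fig. \ref{cyclefig}.

For example, the arc system of $K_{2,2}$ has eight arcs, and the cycle is
$$P_1,\quad E_2,\quad \s^{-1}Q_1,\quad F_1,$$
where $\s$ is the suspension. Opposite members commute by the definition of
the naive algebra. Consecutive members are adjacent sides of one triangle, or
of a square made from two triangles, and this forces the Serre relations. The
other four arcs are the $q$-commutators
$$T=[P_1,E_2]_q,\quad S=[\s F_1,Q_1]_q,\quad
E_1=[P_1,\s^{-1}S]_q,\quad F_2=[T,\s^{-1}Q_1]_q.$$

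The idea of generating the algebra by a cycle of $m+n$ arcs is due to Cooper
and Samuelson, whose proof is the only earlier one that we know. They
identify the Fukaya category with the derived category of an affine quiver,
determine the arcs which correspond to simple modules, and import a
presentation of the derived composition algebra of the quiver, which rests on
\cite{Ringel,Green,Toen,HL}. One of their arcs lies outside of $\bA$. To
check the imported relations they use the presentation and gluing theorems
for larger disks from \cite{CS1}, and they study the behavior of naive
algebras under embeddings and Pachner moves. None of this is needed below.
Simplicity leaves us free to choose a cycle inside of $\bA$, and we perform no
computation in a Hall algebra. The only results quoted are the relations of a
triangle and the existence of $\ga_{\bA}$, both of which are part of the
statement of the theorem.

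The relations in \S\ref{bosonsec} were introduced by Hernandez and Leclerc
\cite{HL}, and the algebra which they define is now called a bosonic
extension. For generic $q$, its tensor product decomposition and the use of
$q$-commutators as derivatives can be found in the work of Kashiwara, Kim, Oh
and Park \cite{KKOP}, which builds on Kashiwara's $q$-boson algebra
\cite{Kashiwara}. Our simplicity argument applies the same mechanism in an
arbitrary quotient. It depends on one known fact, the quantum Gabber--Kac
theorem, and we include a short proof of that fact as well.

In related work, Haiden \cite{Haiden} compares Hall algebras of surfaces with
Legendrian skein algebras and treats the annulus without marked points. Chen
and Yang \cite{CY} and Liu \cite{Liu} use quiver methods to present the Hall
algebras which arise from other gradings of the annulus. Those gradings are
not considered here.

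\section{Recollections and definitions}\label{recsec}

This section recalls enough of \cite{CS1,CS2} to state the theorem, and then
lists the relations of the naive algebra of an annulus. Numbered references
to these two papers follow the arXiv versions.

Fix a finite field with $s$ elements and set $q:=\sqrt{s}$. Algebras and their
homomorphisms are unital and $\QQ(q)$-linear. The only property of $q$ used in
the proofs is that it is not a root of unity. We write
$$[x,y]_t := xy-tyx, \qquad [N]:=\frac{q^N-q^{-N}}{q-q^{-1}}, \qquad
\kappa := \frac{q^{-1}}{q^2-1},$$
$$\Se(x,y) := x^2y-(q+q^{-1})xyx+yx^2.$$

\subsection{The comparison map}\label{compsec}
Let $\Sigma$ be a compact, oriented, graded surface with non-empty boundary
and at least one marked interval on each boundary circle. A {\em full arc
system} $A$ is a family of disjoint, non-isotopic graded arcs with ends on
the marked intervals, which includes every boundary arc and cuts $\Sigma$
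into disks. The twisted derived Hall algebra of the Fukaya category of
$\Sigma$ has the isomorphism classes of objects as a basis. Its {\em
composition subalgebra} $\Alg(\Sigma,A)$ is generated by the suspensions
$\s^kX$ with $X\in A$ and $k\in\ZZ$. In particular, $\Alg(\Sigma,A)\neq 0$.

To form the {\em naive algebra} $\NAlg(\Sigma,A)$, take the free product of
the composition subalgebras of the disks, identify the two copies of each
internal arc, and require the suspensions of two arcs to commute whenever no
marked interval meets both arcs \cite[Def. 3.1]{CS2}. These relations are
stable under suspension, so $\s$ is an automorphism of $\NAlg(\Sigma,A)$.

\begin{thm}[{\cite[Thm. 5.33]{CS1}}]\label{gammathm}
Suppose that, for each disk cut out by $A$, the marked intervals of the disk
lie in pairwise distinct marked intervals of $\Sigma$. Then the assignments
$\s^kX\mapsto \s^kX$ define a surjective homomorphism
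$\ga_A : \NAlg(\Sigma,A)\to\Alg(\Sigma,A)$.
\end{thm}

\subsection{The standard arc system}\label{arcsec}
Let $m,n\geq 2$. The annulus $K_{m,n}$ has marked intervals $a_i$,
$i\in\ZZ/m$, on one boundary circle and $b_j$, $j\in\ZZ/n$, on the other. The
standard full arc system $\bA$ of \cite[\S 4.1]{CS2} is shown in Fig.
\ref{cyclefig}. It consists of the arcs
\begin{align*}
E_i &\textnormal{ from } a_{i-1} \textnormal{ to } a_i \quad (1\leq i\leq m), &
P_i &\textnormal{ from } b_0 \textnormal{ to } a_i \quad (0\leq i\leq m),\\
F_j &\textnormal{ from } b_{j-1} \textnormal{ to } b_j \quad (1\leq j\leq n), &
Q_j &\textnormal{ from } a_0 \textnormal{ to } b_j \quad (0\leq j\leq n),
\end{align*}
where $P_0=Q_0=S$ and $P_m=Q_n=T$. They cut the annulus into the triangles
\begin{equation}\label{trianglesEq}
(X,Y,Z) = (P_{i-1},P_i,E_i) \conj{and} (X,Y,Z) = (Q_{j-1},Q_j,F_j).
\end{equation}
In the standard grading \cite[Def. 4.3]{CS2}, the boundary paths $X\to Y$,
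$Y\to Z$ and $Z\to X$ of each triangle have degrees $0$, $0$ and $1$. Since
$m,n\geq 2$, each triangle meets three distinct marked intervals, and Thm.
\ref{gammathm} applies.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1, every node/.style={font=\small}]
\draw (0,0) rectangle (9,3);
\draw (0,0) -- (6,3);
\draw (0,0) -- (9,3);
\draw (6,0) -- (9,3);
\draw[line width=2pt, line join=round] (0,0) -- (3,3) -- (9,3) -- (3,0) -- (9,0);
\foreach \x in {0,3,6,9} {\fill (\x,0) circle (3pt); \fill (\x,3) circle (3pt);}
\node[above=3pt] at (0,3) {$a_0$};
\node[above=3pt] at (3,3) {$a_1$};
\node[above=3pt] at (6,3) {$a_2$};
\node[above=3pt] at (9,3) {$a_0$};
\node[below=3pt] at (0,0) {$b_0$};
\node[below=3pt] at (3,0) {$b_2$};
\node[below=3pt] at (6,0) {$b_1$};
\node[below=3pt] at (9,0) {$b_0$};
\node[above] at (1.5,3) {$E_1$};
\node[above] at (4.5,3) {$E_2$};
\node[above] at (7.5,3) {$E_3$};
\node[below] at (1.5,0) {$F_3$};
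\node[below] at (4.5,0) {$F_2$};
\node[below] at (7.5,0) {$F_1$};
\node[left] at (0,1.5) {$S$};
\node[right] at (9,1.5) {$S$};
\node[fill=white, inner sep=2pt] at (2,2) {$P_1$};
\node[fill=white, inner sep=2pt] at (4,2) {$P_2$};
\node[fill=white, inner sep=2pt] at (4.5,1.5) {$T$};
\node[fill=white, inner sep=2pt] at (5,1) {$Q_2$};
\node[fill=white, inner sep=2pt] at (7,1) {$Q_1$};
\end{tikzpicture}
\caption{The annulus $K_{3,3}$ cut open along $S$, with marked intervals drawn
as dots. The heavy arcs form the cycle of \S\ref{cyclesec}.}
\label{cyclefig}
\end{figure}

\subsection{Naive relations}\label{relsec}
Each triangle $(X,Y,Z)$ in Eqn. \eqref{trianglesEq} determines three triples
\begin{equation}\label{cornerEq}
(X,\,Z,\,Y),\qquad (\s Z,\,Y,\,X) \conj{and} (Y,\,\s^{-1}X,\,Z).
\end{equation}
We refer to these triples, and to their images under powers of $\s$, as {\em
corners}. The algebra $\NAlg:=\NAlg(K_{m,n},\bA)$ is generated by the
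suspensions of the arcs in $\bA$, and its relations are the suspensions of
those below.
\begin{description}
\item[(R1)] For each arc $x$ and each $k\geq 1$,
$$[x,\s^kx]_{q^{2(-1)^k}}=\delta_{k,1}\kappa.$$
\item[(R2)] For each corner $(x,y,z)$, we have $[x,y]_q=z$ and
\begin{equation}\label{qcommEq}
[x,\s^ky]_{q^{(-1)^{k+1}}}=0=[y,\s^kx]_{q^{(-1)^{k+1}}} \conj{for} k\geq 1.
\end{equation}
\item[(G3)] For arcs $x$ and $y$ with no marked interval in common,
\begin{equation}\label{perpEq}
[x,\s^ky]_1=0 \conj{for} k\in\ZZ.
\end{equation}
\end{description}
Here (R1) and (R2) are the relations of a triangle, the case of three arcs in
\cite[Thm. 5.16]{CS1}. In the notation of \cite[Cor. 2.16, Rmk. 2.17]{CS2},
the sides $(X,Y,Z)$ are called $(E_1,E_2,E_3)$, the foliation data is
$h=(0,0,1)$, and the corners are the suspensions of
$(E_{i+1,1},E_{i,h(i)},E_{i+2,1-h(i+1)})$.

\section{Bosonic families}\label{bosonsec}

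This section is pure algebra. In \S\ref{dersec} we show that only the scalars
are killed by all of the skew derivations of a quantum Serre algebra. In
\S\ref{simplesec} this is turned into a criterion for simplicity.

Let $\Ga$ be a finite graph without loops or multiple edges, and let $I$ be
its set of vertices. Define a symmetric pairing on $\ZZ I$ by $i\cdot i=2$, by
$i\cdot j=-1$ when $i$ and $j$ are adjacent, and by $i\cdot j=0$ otherwise.

\subsection{Skew derivations}\label{dersec}
Let $U$ be the algebra with generators $\theta_i$, $i\in I$, and relations
\begin{equation}\label{serreEq}
[\theta_i,\theta_j]_1=0 \ \textnormal{ if } i\cdot j=0, \qquad
\Se(\theta_i,\theta_j)=0 \ \textnormal{ if } i\cdot j=-1.
\end{equation}
It is graded by $\NN I$ with $\vnp{\theta_i}=i$. The {\em length} of a
homogeneous element is the number of letters in each of its words. On the free
algebra, define linear maps $\partial_i^+$ and $\partial_i^-$ by
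$$\partial_i^\pm(\theta_j)=\delta_{i,j} \conj{and}
\partial_i^\pm(uv)=q^{\pm i\cdot\vnp{v}}\,\partial_i^\pm(u)\,v+u\,\partial_i^\pm(v).$$
These maps kill the left-hand sides in Eqn. \eqref{serreEq}. This is clear
for the commutators. If $i\cdot j=-1$ and $t=q^{\pm1}$ then the words
$\theta_i^2\theta_j$, $\theta_i\theta_j\theta_i$, $\theta_j\theta_i^2$ are
sent by $\partial_j^\pm$ to $\theta_i^2$, $t^{-1}\theta_i^2$,
$t^{-2}\theta_i^2$, and by $\partial_i^\pm$ to $(t+t^{-1})\theta_i\theta_j$,
$\theta_i\theta_j+t\theta_j\theta_i$, $(1+t^2)\theta_j\theta_i$. In both cases
the terms of $\Se(\theta_i,\theta_j)$ cancel. So the maps $\partial_i^\pm$ act
on $U$.

The proposition below is the quantum Gabber--Kac theorem. See \cite[1.2.15,
33.1.3]{Lusztig} for generic $q$ and \cite{SV} for the values of $q$ which
occur in Hall algebras. Our proof keeps the classical plan \cite{GK,SV} of
playing a Casimir identity against $\mathfrak{sl}_2$-theory. The identity is
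obtained from the square of the antipode, or full twist, a device known from
the theory of Nichols algebras, see \cite{Fang} and \cite[Lem. 2.3]{Xiong}.

\begin{prop}\label{gkprop}
If $r\in U$ and $\partial_i^-r=0$ for all $i\in I$ then $r$ is a scalar.
\end{prop}

\begin{proof}
The common kernel of the maps $\partial_i^-$ is graded. If the statement
fails, choose a homogeneous $r\neq0$ in this kernel whose length $d$ is
positive and as small as possible. Then $d\geq 2$, because
$\partial_i^-\theta_i=1$. Set $\beta:=\vnp{r}$.

{\it Step \#1. The element $r$ is primitive.} Give the tensor square of the
free algebra the product
$(u\ott v)(u'\ott v')=q^{-\vnp{v}\cdot\vnp{u'}}uu'\ott vv'$, and let $\Delta$
be the homomorphism with $\Delta(\theta_i)=\theta_i\ott1+1\ott\theta_i$.
Expanding a word shows that, for $u$ of degree $\nu$, the components of
$\Delta(u)$ in bidegrees $(\nu-i,i)$ and $(i,\nu-i)$ are
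\begin{equation}\label{compEq}
\partial_i^-(u)\ott\theta_i \conj{and}
q^{-i\cdot(\nu-i)}\,\theta_i\ott\partial_i^+(u).
\end{equation}
Each left-hand side $\rho$ in Eqn. \eqref{serreEq} has length at most three
and is killed by every $\partial_i^\pm$, so
$\Delta(\rho)=\rho\ott1+1\ott\rho$. Hence $\Delta$ descends to $U$.

We have $\Delta\partial_i^-=(1\ott\partial_i^-)\Delta$, because the two sides
obey the same Leibniz rule and agree on generators. So if
$\Delta(r)=\sum_a u_a\ott v_a$, where the $u_a$ form a homogeneous basis of
$U$, then every $v_a$ is in the common kernel. By the choice of $d$, each
non-zero $v_a$ has length $0$ or $d$. Therefore $\Delta(r)=r\ott1+1\ott r$,
and Eqn. \eqref{compEq} shows that $\partial_i^+r=0$ for all $i$ as well.

{\it Step \#2. There is a vertex $i$ with $i\cdot\beta>0$.} Reversing words
defines an anti-involution $u\mapsto u^*$ of $U$. For $u$ of degree $\nu$ and
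length $\ell$, set
$$\tau(u):=(-1)^\ell q^{\ell-\nu\cdot\nu/2}\,u^*, \conj{so that}
\tau(\theta_ju)=-q^{-j\cdot\nu}\tau(u)\theta_j.$$
It follows that the linear map $u\ott v\mapsto\tau(u)v$ kills every element
$$\Delta(\theta_j)(u\ott v)=\theta_ju\ott v+q^{-j\cdot\vnp{u}}\,u\ott\theta_jv.$$
Since $\Delta(r)$ is a sum of such elements, Step \#1 gives $\tau(r)=-r$. So
$r=\tau^2(r)=q^{2d-\beta\cdot\beta}r$ and $\beta\cdot\beta=2d>0$. As
$\beta\in\NN I$, there is a vertex $i$ for which $p:=i\cdot\beta$ is positive.
Write $\theta:=\theta_i$.

{\it Step \#3. The element $r$ lies in $U\theta$.} For each $j\in I$, the
span $W_j$ of $\theta\theta_j$ and $\theta_j\theta$ satisfies
$\theta W_j\subset W_j\theta$ by Eqn. \eqref{serreEq}. So
$\theta^{N+1}\theta_j\in U\theta^N$ for all $N\geq0$, and applying this to
one letter at a time gives $\theta^{d+1}r\in U\theta$.

The operator $D:=\partial_i^+-\partial_i^-$ preserves $U\theta$, since
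$D(u\theta)=(q^2\partial_i^+u-q^{-2}\partial_i^-u)\theta$. From
$\partial_i^\pm(\theta^N)=q^{\pm(N-1)}[N]\theta^{N-1}$ and
$\partial_i^\pm r=0$ we obtain
$$D(\theta^Nr)=[N]\big(q^{p+N-1}-q^{-(p+N-1)}\big)\,\theta^{N-1}r.$$
The coefficient is non-zero for $N\geq1$ because $p>0$. So $r$ is a multiple
of $D^{d+1}(\theta^{d+1}r)\in U\theta$.

{\it Step \#4.} If $r=u\theta^N$ with $N\geq1$ then
$$0=\partial_i^+(r)\,\theta=q^{2N}\partial_i^+(u)\,\theta^{N+1}+q^{N-1}[N]\,r,$$
so $r\in U\theta^{N+1}$. By induction $r\in U\theta^{d+1}$, which is
impossible for a non-zero element of length $d$.
\end{proof}

\subsection{Simplicity}\label{simplesec}
The relations in the next definition are those of \cite[Prop. 8.1]{HL}.

\begin{defn}\label{bosondef}
Elements $x_{i,k}$ of an algebra $R$, indexed by $i\in I$ and $k\in\ZZ$, form
a {\em bosonic family} of type $\Ga$ when the following conditions hold.
\begin{description}
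\item[(B1)] For each $k$, there is a homomorphism $\iota_k:U\to R$ with
$\iota_k(\theta_i)=x_{i,k}$.
\item[(B2)] For all $i,j\in I$ and $k<l$,
$$[x_{i,k},x_{j,l}]_{q^{(-1)^{l-k}i\cdot j}}=\delta_{i,j}\delta_{l,k+1}\kappa.$$
\end{description}
\end{defn}

Let $\hU$ be the restricted tensor product of copies of the vector space $U$
indexed by $\ZZ$. It is spanned by tensors $\bigotimes_k u_k$ in which almost
every factor is $1$. We call $u_k$ the factor at {\em level} $k$. A bosonic
family in $R$ determines a linear map
$$\mu:\hU\to R,\qquad \textstyle\bigotimes_k u_k\mapsto
\cdots\iota_{-1}(u_{-1})\,\iota_0(u_0)\,\iota_1(u_1)\cdots.$$

\begin{thm}\label{simplethm}
If a non-zero algebra $R$ is generated by a bosonic family then $\mu$ is
bijective and $R$ is simple.
\end{thm}

\begin{proof}
The map $\mu$ is onto because (B2) allows the letters of any word to be sorted
by level. It is enough to prove that $\mu$ is injective. Indeed, if
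$J\neq R$ is a two-sided ideal then the same statement applies to $R/J$. So
the composition $\hU\to R\to R/J$ is injective, and $J=0$.

Choose a homogeneous basis of $U$ which contains $1$ and each $\theta_i$. The
tensors $w=\bigotimes_k u_k$ of basis elements form a basis of $\hU$. Define
the length of $w$ to be the sum of the lengths of its factors, and its {\em
weight} $\lambda(w)\in\ZZ^I$ by
$$\lambda_i(w):=\sum_k(-1)^k\,i\cdot\vnp{u_k}.$$
A {\em weight vector} is a linear combination of basis tensors of one weight,
and its length is the largest length which occurs in it. Suppose that $w$ is a
weight vector whose factors above level $k$ are all $1$. Moving $x_{i,k+1}$
from right to left with (B2) gives
\begin{equation}\label{keyEq}
\mu(w)\,x_{i,k+1}-q^{(-1)^{k+1}\lambda_i(w)}\,x_{i,k+1}\,\mu(w)
=\kappa\,\mu(\partial_{i,k}w),
\end{equation}
where $\partial_{i,k}$ applies $\partial_i^-$ to the factor at level $k$. Now
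assume that $\ker\mu\neq0$.

{\it Step \#1. The kernel contains a non-zero weight vector.} We argue as in
Artin's proof of the independence of characters. Let $\sum_at_aw_a$ be a
non-zero element of $\ker\mu$ involving as few basis tensors $w_a$ as
possible. Fix $i\in I$ and an odd number $k$ so large that every $w_a$ has the
factor $1$ at all levels $\geq k$. Let $w_a'$ be the basis tensor obtained
from $w_a$ by placing $\theta_i$ at level $k+1$. By Eqn. \eqref{keyEq},
$$\mu(w_a')=\mu(w_a)\,x_{i,k+1}=q^{\lambda_i(w_a)}\,x_{i,k+1}\,\mu(w_a).$$
So $\sum_at_aw_a'$ and $\sum_aq^{-\lambda_i(w_a)}t_aw_a'$ both lie in
$\ker\mu$. They are proportional, since otherwise a combination of them would
be a non-zero element with fewer terms. Hence $\lambda_i(w_a)$ is independent
of $a$, for each $i$.

{\it Step \#2.} Let $w$ be a non-zero weight vector in $\ker\mu$ of least
length. Since $1\neq0$ in $R$, some factor other than $1$ occurs in $w$. Let
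$k$ be the highest level at which this happens. Write $w=\sum_av_a\ott u_a$,
where the $v_a$ are distinct basis tensors in the levels below $k$ and the
$u_a\in U$ are at level $k$. Some $u_a$ is not a scalar, so by Prop.
\ref{gkprop} there is an $i$ with $\partial_{i,k}w\neq0$. This is a weight
vector of smaller length, and it lies in $\ker\mu$ by Eqn. \eqref{keyEq}. This
contradiction completes the proof.
\end{proof}

\section{The naive algebras of annuli}\label{annulisec}

In this section we show that $\NAlg=\NAlg(K_{m,n},\bA)$ is generated by a
bosonic family. The relations between adjacent sides of triangles and squares
are derived in \S\ref{squaresec}, the family is constructed in
\S\ref{cyclesec}, and the theorem follows in \S\ref{proofsec}.

\subsection{Triangles and squares}\label{squaresec}

\begin{defn}\label{linkdef}
Let $x,y\in\NAlg$. We write $x\perp y$ when Eqn. \eqref{perpEq} holds. We
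write $x\sim y$ when Eqn. \eqref{qcommEq} holds and $\Se(x,y)=\Se(y,x)=0$.
\end{defn}

Both relations are symmetric. The first is preserved by suspending either
element, and the second by suspending both.

\begin{lemma}\label{trilem}
If $(x,y,z)$ is a corner then $x\sim y$. So in each triangle $(X,Y,Z)$,
\begin{equation}\label{linksEq}
X\sim Z,\qquad Z\sim\s^{-1}Y \conj{and} Y\sim\s^{-1}X.
\end{equation}
\end{lemma}

\begin{proof}
Only the Serre relations need proof. By inspection of Eqn. \eqref{cornerEq},
the triples $(z,\s^{-1}x,y)$ and $(\s y,z,x)$ are also corners. For these
corners, the first equation in \eqref{qcommEq} with $k=1$ gives $[z,x]_q=0$
and $[y,z]_q=0$. Substituting $z=[x,y]_q$ turns them into $-q\Se(x,y)=0$ and
$-q\Se(y,x)=0$.
\end{proof}

In the next lemma one should picture $x$ and $y$ as adjacent sides of a
square, separated by the diagonal $e$. The side opposite to $y$ is $y'$ and the
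side opposite to $x$ is $x'$.

\begin{lemma}\label{squarelem}
Let $x,y,x',y',e\in\NAlg$. Suppose that
\begin{enumerate}
\item $x$ is a $q$-commutator of $e$ and $y'$, in either order, where
$e\sim y$ and $y'\perp y$,
\item $y$ is a $q$-commutator of $\s^{-1}e$ and $x'$, in either order, where
$\s^{-1}e\sim x$ and $x'\perp x$.
\end{enumerate}
Then $x\sim y$.
\end{lemma}

\begin{proof}
Consider the following linear equations in an unknown $v\in\NAlg$:
$$\Se(y,v)=0 \conj{and}
[v,\s^ky]_{q^{(-1)^{k+1}}}=0=[\s^{-k}y,v]_{q^{(-1)^{k+1}}} \conj{for} k\geq1.$$
They hold for $v=e$ because $e\sim y$. Since $y'$ commutes with every
suspension of $y$, they also hold for $v=ey'$ and $v=y'e$, and therefore for
$v=x$. This proves Eqn. \eqref{qcommEq} and $\Se(y,x)=0$. The same argument
applied to (2) gives $\Se(x,y)=0$.
\end{proof}

\subsection{A cycle of arcs}\label{cyclesec}
Let $\Ga_{m+n}$ be the cycle graph with vertices $\ZZ/(m+n)$, and set
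\begin{equation}\label{cycleEq}
(x_1,\ldots,x_{m+n}):=
(P_1,\ E_2,\ldots,E_m,\ \s^{-1}Q_{n-1},\ F_{n-1},\ldots,F_1).
\end{equation}

\begin{prop}\label{cycleprop}
The elements $x_{i,k}:=\s^kx_i$ form a bosonic family of type $\Ga_{m+n}$ which
generates $\NAlg$.
\end{prop}

\begin{proof}
When $i=j$, the relation (B2) is (R1). The rest of (B1) and (B2) says that
$x_i\perp x_j$ when $i\cdot j=0$ and $x_i\sim x_j$ when $i\cdot j=-1$.

{\it Step \#1. Non-consecutive arcs.} The arcs in Eqn. \eqref{cycleEq} form a
closed path through the marked intervals
$$b_0,\ a_1,\ldots,a_{m-1},\ a_0,\ b_{n-1},\ldots,b_1,$$
which visits each of them once. So two arcs which are not cyclically
consecutive have no marked interval in common, and $x_i\perp x_j$ by (G3).

{\it Step \#2. Consecutive arcs.} The relations $P_1\sim E_2$ and
$\s^{-1}Q_{n-1}\sim F_{n-1}$ are cases of Eqn. \eqref{linksEq}. Every other
consecutive pair $x,y$ appears in the table below, where $2\leq i\leq m-1$ and
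$1\leq j\leq n-2$. The $q$-commutators come from (R2).
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
e & \qquad x & \qquad y\\ \hline
P_i & E_i=[P_i,\s^{-1}P_{i-1}]_q & E_{i+1}=[P_{i+1},\s^{-1}P_i]_q\\
Q_j & F_j=[Q_j,\s^{-1}Q_{j-1}]_q & F_{j+1}=[Q_{j+1},\s^{-1}Q_j]_q\\
S & P_1=[S,E_1]_q & F_1=[Q_1,\s^{-1}S]_q\\
T & E_m=[T,\s^{-1}P_{m-1}]_q & \s^{-1}Q_{n-1}=[F_n,\s^{-1}T]_q
\end{array}$$
Each row has the form $x=[e,y']_q$ and $y=[x',\s^{-1}e]_q$. In each row,
$e\sim y$ and $\s^{-1}e\sim x$ by Eqn. \eqref{linksEq}. Row by row, the
conditions $y'\perp y$ and $x'\perp x$ are
\begin{align*}
P_{i-1}&\perp E_{i+1}, & P_{i+1}&\perp E_i,\\
Q_{j-1}&\perp F_{j+1}, & Q_{j+1}&\perp F_j,\\
E_1&\perp F_1, & Q_1&\perp P_1,\\
P_{m-1}&\perp Q_{n-1}, & F_n&\perp E_m.
\end{align*}
All of these are cases of (G3). For the last two rows this uses $m,n\geq2$,
while the first row occurs only if $m\geq3$ and the second only if $n\geq3$.
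So $x\sim y$ by Lem. \ref{squarelem}.

{\it Step \#3. Generation.} The subalgebra generated by the $x_{i,k}$ is
stable under $\s^{\pm1}$. By (R2), if it contains two sides of a triangle then
it contains the third. From $P_1,E_2,\ldots,E_m$ we obtain
$P_2,\ldots,P_m=T$, and from $Q_{n-1},F_{n-1},\ldots,F_1$ we obtain
$Q_{n-2},\ldots,Q_0=S$. The two remaining arcs come from the triangles
$(S,P_1,E_1)$ and $(Q_{n-1},T,F_n)$.
\end{proof}

\subsection{The naive conjecture for annuli}\label{proofsec}
We can now prove the theorem of Cooper and Samuelson \cite[Thm. 4.15]{CS2}.

\begin{thm}\label{mainthm}
For all $m,n\geq2$, the algebra $\NAlg(K_{m,n},\bA)$ is simple and the
comparison map
$$\ga_{\bA}:\NAlg(K_{m,n},\bA)\to\Alg(K_{m,n},\bA)$$
is an isomorphism.
\end{thm}

\begin{proof}
By Thm. \ref{gammathm}, the map $\ga_{\bA}$ is a surjection onto a non-zero
algebra. So $\NAlg\neq0$ and $\ker\ga_{\bA}\neq\NAlg$. By Prop. \ref{cycleprop}
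and Thm. \ref{simplethm}, the algebra $\NAlg$ is simple. Therefore
$\ker\ga_{\bA}=0$.
\end{proof}

A presentation of the composition subalgebra by the relations of Hernandez and
Leclerc is an ingredient of the proof in \cite{CS2}. Here it is a consequence.

\begin{cor}\label{prescor}
For $m,n\geq2$, the algebra $\Alg(K_{m,n},\bA)$ is presented by the generators
$x_{i,k}$ and the relations {\rm (B1)} and {\rm (B2)} for the graph
$\Ga_{m+n}$.
\end{cor}

\begin{proof}
By Prop. \ref{cycleprop}, the algebra with this presentation maps onto
$\Alg(K_{m,n},\bA)$. So it is non-zero, it is simple by Thm. \ref{simplethm},
and the map is injective.
\end{proof}

\begin{rmk}
Conventions for Hall algebras differ in the order of the product, the
direction of the suspension and the scalars attached to generators. The
argument is insensitive to these choices, since every homomorphism or
anti-homomorphism from $\NAlg$ to a non-zero algebra is injective.
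\end{rmk}

\section*{Glossary of notation}
\begin{multicols}{2}
\begin{list}{}{\renewcommand{\makelabel}[1]{#1\hfil}}
\item[{$[x,y]_t$, $[N]$, $\kappa$}] \S\ref{recsec}
\item[$\perp$, $\sim$] Def. \ref{linkdef}
\item[$\partial_i^\pm$] \S\ref{dersec}
\item[bosonic family] Def. \ref{bosondef}
\item[corner] \eqref{cornerEq}
\item[$E_i$, $F_j$, $P_i$, $Q_j$, $S$, $T$] \S\ref{arcsec}
\item[$\Alg(\Sigma,A)$, $\NAlg(\Sigma,A)$] \S\ref{compsec}
\item[$\ga_A$] Thm. \ref{gammathm}
\item[$K_{m,n}$, $\bA$] \S\ref{arcsec}
\item[$\mu$, $\hU$] \S\ref{simplesec}
\item[$\s$] suspension, \S\ref{compsec}
\item[$\Se(x,y)$] \S\ref{recsec}
\item[$U$, $\theta_i$] \eqref{serreEq}
\item[$x_i$] \eqref{cycleEq}
\end{list}
\end{multicols}

\begin{thebibliography}{KKOP24}

\bibitem[CS20]{CS1}
Benjamin Cooper and Peter Samuelson, \emph{The {H}all algebras of surfaces
{I}}, J. Inst. Math. Jussieu \textbf{19} (2020), no.~3, 971--1028,
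arXiv:1708.00889.

\bibitem[CS21]{CS2}
Benjamin Cooper and Peter Samuelson, \emph{The {H}all algebras of annuli},
Math. Res. Lett. \textbf{28} (2021), no.~1, 25--63, arXiv:1902.10576.

\bibitem[CY26]{CY}
Hui Chen and Dong Yang, \emph{On the derived {H}all algebra of a graded gentle
one-cycle algebra {II}: {S}erre presentation}, arXiv:2609.14933.

\bibitem[Fan11]{Fang}
Xin Fang, \emph{On defining ideals and differential algebras of {N}ichols
algebras}, J. Algebra \textbf{346} (2011), 299--331.

\bibitem[GK81]{GK}
Ofer Gabber and Victor~G. Kac, \emph{On defining relations of certain
infinite-dimensional {L}ie algebras}, Bull. Amer. Math. Soc. (N.S.) \textbf{5}
(1981), 185--189.

\bibitem[Gre95]{Green}
James~A. Green, \emph{Hall algebras, hereditary algebras and quantum groups},
Invent. Math. \textbf{120} (1995), 361--377.

\bibitem[Hai19]{Haiden}
Fabian Haiden, \emph{Legendrian skein algebras and {H}all algebras},
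arXiv:1908.10358.

\bibitem[HKK17]{HKK}
Fabian Haiden, Ludmil Katzarkov, and Maxim Kontsevich, \emph{Flat surfaces and
stability structures}, Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{126}
(2017), 247--318.

\bibitem[HL15]{HL}
David Hernandez and Bernard Leclerc, \emph{Quantum {G}rothendieck rings and
derived {H}all algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem[Kas91]{Kashiwara}
Masaki Kashiwara, \emph{On crystal bases of the $q$-analogue of universal
enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[KKOP24]{KKOP}
Masaki Kashiwara, Myungho Kim, Se-jin Oh, and Euiyong Park, \emph{Global bases
for bosonic extensions of quantum unipotent coordinate rings},
arXiv:2406.13160.

\bibitem[Liu26]{Liu}
Miantao Liu, \emph{Derived {H}all algebras of graded quivers {I}},
arXiv:2612.50225.

\bibitem[Lus93]{Lusztig}
George Lusztig, \emph{Introduction to quantum groups}, Progress in
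Mathematics, vol. 110, Birkh\"auser, Boston, 1993.

\bibitem[Rin90]{Ringel}
Claus~M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math.
\textbf{101} (1990), 583--592.

\bibitem[SV01]{SV}
Bert Sevenhant and Michel Van~den Bergh, \emph{A relation between a conjecture
of {K}ac and the structure of the {H}all algebra}, J. Pure Appl. Algebra
\textbf{160} (2001), 319--332.

\bibitem[To{\"e}06]{Toen}
Bertrand To{\"e}n, \emph{Derived {H}all algebras}, Duke Math. J. \textbf{135}
(2006), no.~3, 587--615.

\bibitem[Xio26]{Xiong}
Rongchuan Xiong, \emph{Pre-{N}ichols algebras and generation of pointed {H}opf
algebras in positive characteristic}, arXiv:2610.25242.

\end{thebibliography}

\end{document}
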